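\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}
\title{Nil groups and the K-theory of affine monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kinf}{K_{\mathrm{inf}}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\holim}{holim}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Davis expressed the $K$-theory of $R[\Z^n]$ in terms of the $K$-groups and Nil groups of $R$. We extend his formula to $R[M]$, for every ring $R$ and every finitely generated submonoid $M$ of $\Z^n$, with a correction term given by topological cyclic homology. All sufficiently large dilations of $M$ kill the correction, and the bound depends on neither the ring nor the degree. This gives a uniform version of Gubeladze's nilpotence theorem and determines the coefficient rings for which nilpotence holds.
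\end{abstract}
\maketitle

\section{Statement of Results}

Throughout, $R$ is an associative unital ring, $K$-theory is nonconnective, and $NK_qR$ is the kernel of the map $K_qR[t]\to K_qR$ given by $t\mapsto 0$. A \emph{ray} of $\Z^n$ is the set $\{v,2v,3v,\dots\}$ of positive multiples of a primitive vector $v$. Using Quinn's proof \cite{Q} of the Farrell--Jones conjecture for $\Z^n$, Davis \cite[Theorem 1 and Corollary 2]{D} showed that
\begin{equation}\label{davis}
K_qR[\Z^n]\cong\bigoplus_i\binom ni K_{q-i}R\ \oplus\ \bigoplus_{\text{rays}}\ \bigoplus_i\binom{n-1}{i}NK_{q-i}R .
\end{equation}
We replace $\Z^n$ by an arbitrary \emph{affine monoid}, that is, a finitely generated submonoid $M\subset\Z^n$.

Let $U$ be the group of units of $M$ and $u$ its rank. Let $\cR(M)$ be the set of rays in the cone $\R_{\ge0}M$. For $\rho\in\cR(M)$, let $M_\rho$ be the intersection of $M$ with the smallest face of the cone containing $\rho$. Let $G_\rho$ be the group generated by $M_\rho$, and $d(\rho)$ its rank. The expected analogue of the right side of \eqref{davis} is
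$$
P_q(R,M)=\bigoplus_i\binom ui K_{q-i}R\ \oplus\bigoplus_{\rho\in\cR(M)}\bigoplus_i\binom{d(\rho)-1}{i}NK_{q-i}R .
$$
By \eqref{davis}, the first term is a summand of $K_qR[U]$ and the term indexed by $\rho$ is a summand of $K_qR[G_\rho]$.

For a commutative monoid $N$, let $B(N;m)$ be the part of weight $m$ in the cyclic bar construction of $N$. Put
$$
Q_\rho=\bigvee_{m\in\rho\cap G_\rho}Q(m),\qquad Q(m)=B(G_\rho;m)_+/B(M_\rho;m)_+ .
$$
The space $Q_\rho$ has a circle action and Frobenius maps, so $\THH(R)\wedge Q_\rho$ is a cyclotomic spectrum. Define
$$
D_q(R,M)=\bigoplus_{\rho\in\cR(M)}\pi_q\TC(\THH(R)\wedge Q_\rho).
$$

\begin{theorem}\label{main}
For every ring $R$ and every affine monoid $M$ there is a long exact sequence, natural in $R$,
$$
\cdots\to D_{q+1}(R,M)\to K_qR[M]\xrightarrow{\ \lambda\ }P_q(R,M)\to D_q(R,M)\to\cdots .
$$
It is a direct sum of exact sequences, one for each ray and one for the origin.
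\end{theorem}

In each degree, a ray summand of $D_*(R,M)$ is assembled from finitely many homotopy orbit spectra; see Lemma \ref{tower}.

For $c\ge1$, the \emph{dilation} $\theta_c$ is the endomorphism of $R[M]$ induced by multiplication by $c$ on $M$. It acts on $K_qR[M]$. It also acts on $P_q(R,M)$, through its actions on $R[U]$ and the rings $R[G_\rho]$.

\begin{theorem}\label{uniform}
For every affine monoid $M$ there is an integer $c_0$, depending only on $M$, with the following property. For all $c\ge c_0$, all rings $R$, and all $q\in\Z$, there is a homomorphism $\mu_c:P_q(R,M)\to K_qR[M]$ such that
$$
\mu_c\circ\lambda=\theta_c\qquad\text{and}\qquad\lambda\circ\mu_c=\theta_c .
$$
In particular $\theta_c$ annihilates the kernel and the cokernel of $\lambda$.
\end{theorem}

The following three corollaries are proved in Section \ref{consequences}.

\begin{corollary}\label{nilpotence}
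Let $M$ be an affine monoid of rank $d\ge1$ with $U=0$, and let $c_0$ be as in Theorem \ref{uniform}. For a ring $R$ and an integer $q$, the following are equivalent.
\begin{enumerate}
\item $NK_jR=0$ for $q\ge j\ge q-d+1$.
\item $\theta_c$ is zero on $K_qR[M]/K_qR$ for every $c\ge c_0$.
\item For every $c\ge2$, each element of $K_qR[M]/K_qR$ is killed by a power of $\theta_c$.
\end{enumerate}
\end{corollary}

Gubeladze conjectured that, for regular $R$, each element of $K_qR[M]/K_qR$ is killed by every sufficiently long product of nontrivial dilations. He proved this for $\Q$-algebras \cite{G1,G2}. Corti\~nas, Haesemeyer, Walker and Weibel proved it in positive characteristic \cite{C2}, and then for all commutative regular rings and for $K$-regular rings satisfying certain flatness conditions \cite[Theorem 0.1]{C3}. These theorems concern a colimit over dilations. Corollary \ref{nilpotence} shows that, for regular $R$, a single dilation kills all the groups $K_qR[M]/K_qR$ at once. It also replaces regularity by a necessary and sufficient condition. For $M=\N^d$ the condition is the hypothesis of \cite[Corollary 3]{D}.

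Next we ask when no correction is needed. Recall that $M$ is \emph{seminormal} if an element $x$ of the group generated by $M$ lies in $M$ whenever $2x$ and $3x$ do.

\begin{corollary}\label{exact}
Let $M$ be an affine monoid.
\begin{enumerate}
\item $\lambda$ is an isomorphism for all $R$ and $q$ if and only if $M\cong\N^a\times\Z^b$ for some $a,b$.
\item For every $R$, the map $\lambda$ is an isomorphism when $q<0$. If $M$ is seminormal, it is also an isomorphism when $q=0$ and an epimorphism when $q=1$.
\end{enumerate}
\end{corollary}

The case $M=\Z^n$ is \eqref{davis}, which is an input to our proof. The case $M=\N^n$ gives the formula for $N^nK_qR$ conjectured by Davis \cite[Conjecture 4]{D}; that formula was obtained earlier by Haesemeyer and Weibel \cite[Theorem 7.2]{HW}. They also decomposed $K_*R[M]/K_*R$ by rays for normal $M$ without units and commutative $R$ containing a field. Theorem \ref{graded} below gives such a decomposition for every $\Z^n$-graded ring. For commutative regular $R$, the isomorphisms in (2) are due to Gubeladze; see \cite[Chapter 8]{BG}.

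\begin{corollary}\label{segre}
For every ring $R$ with $NK_1R=NK_0R=NK_{-1}R=0$, and in particular for every regular ring,
$$
K_1R\xrightarrow{\ \cong\ }K_1\bigl(R[x_1,x_2,x_3,x_4]/(x_1x_2-x_3x_4)\bigr).
$$
\end{corollary}

This answers a question of Gubeladze in all characteristics. Krishna and Sarwar \cite[Theorem 1.1]{KS} proved it for commutative regular $\Q$-algebras.

The plan of using toric resolutions to pass from $K$-theory to cyclic theories comes from \cite{C1,C2,C3}. There, cyclic bar constructions of monoids are compared with those of groups after inverting dilations. The spaces $Q(m)$ for planar cusps were studied by Hesselholt \cite{H}. Our two new ingredients are the ray projectors of Sections \ref{rays} and \ref{proofmain}, which accommodate the Nil groups of $R$, and the null-homotopy of Section \ref{proofuniform}.

\section{Rays and graded rings}\label{rays}

Let $L$ be a free abelian group of rank $n$. We call the rays of $L$, together with the set $0=\{0\}$, the \emph{blocks} of $L$. They partition $L$. A homomorphism $\varphi:L\to L'$ carries each block $\rho$ into a unique block $\varphi(\rho)$.

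Let $A$ be a ring. Write $t^x\in A[L]$ for the monomial given by $x\in L$, and let $\Lambda\subset K_*\Z[L]$ be the subring generated by the classes $\{t^x\}\in K_1\Z[L]$. Define $\Lambda$-submodules of $K_*A[L]$ by
$$
V^0(A,L)=\Lambda\cdot K_*A,\qquad V^\rho(A,L)=\Lambda\cdot\{y(t^v):y\in NK_*A\}.
$$
Here $v$ is the primitive vector of the ray $\rho$, and $y(t^v)$ is the image of $y$ under $t\mapsto t^v$. For $k\ge 1$, the substitution $t\mapsto t^k$ preserves $NK_*A$. Hence a ring map $A\to A'$ and a homomorphism $\varphi:L\to L'$ together carry $V^\rho(A,L)$ into $V^{\varphi(\rho)}(A',L')$.

The fundamental theorem of $K$-theory reads
$$
K_*A[t,t^{-1}]=K_*A\oplus\{t\}K_{*-1}A\oplus N_+\oplus N_-,
$$
where $N_\pm$ is the image of $NK_*A$ under $t\mapsto t^{\pm1}$.

\begin{lemma}\label{connes}
$\{t\}N_+\subset N_+$.
\end{lemma}

\begin{proof}
For $y\in NK_*A$, write
$$
\{t\}y(t)=z_0+\{t\}z_1+z_+(t)+z_-(t^{-1})
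$$
with $z_0,z_1\in K_*A$ and $z_\pm\in NK_*A$. Substituting $st$ for $t$ gives
$$
\{s\}y(st)+\{t\}y(st)-z_+(st)=z_0+(\{s\}+\{t\})z_1+z_-(s^{-1}t^{-1}).
$$
Let $p_s$ and $p_t$ be the projections of $K_*A[s^{\pm1},t^{\pm1}]$ onto the $N_+$ summands for the variables $s$ and $t$. Since $p_s$ is natural in the coefficient ring, it preserves the image of $p_t$. Thus $(1-p_t)(1-p_s)$ kills the images of both projections. Each term on the left lies in one of these images, while each term on the right is killed by both $p_s$ and $p_t$. So both sides vanish. Now set $s=1$.
\end{proof}

Extend $v$ to a basis $v=b_1,b_2,\dots,b_n$ of $L$. By Lemma \ref{connes} and the relation $\{t\}^2=\{-1\}\{t\}$, the group $V^\rho(A,L)$ is spanned by the products
$$
\{t^{b_{i_1}}\}\cdots\{t^{b_{i_k}}\}\,y(t^v),\qquad 2\le i_1<\dots<i_k\le n .
$$
The explicit form of \eqref{davis} given in \cite[Remark 13]{D} therefore says that
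\begin{equation}\label{internal}
K_*A[L]=\bigoplus_{\text{blocks }\rho}V^\rho(A,L),
\end{equation}
where $V^0_q\cong\bigoplus_i\binom niK_{q-i}A$, and $V^\rho_q\cong\bigoplus_i\binom{n-1}iNK_{q-i}A$ for each ray $\rho$.

Now let $A=\bigoplus_{x\in L}A_x$ be an $L$-graded ring. Define ring maps
$$
\delta:A\to A[L],\quad \delta(a)=at^x\ \ (a\in A_x),\qquad \epsilon:A[L]\to A,\quad\epsilon(t^x)=1 ,
$$
so that $\epsilon\delta=1$. The use of $\delta$ goes back to Swan and Weibel; compare \cite{W}. Put $K^\rho_*A=\delta_*^{-1}V^\rho(A,L)$.

\begin{theorem}\label{graded}
For every $L$-graded ring $A$ we have $K_*A=\bigoplus_\rho K_*^\rho A$, summed over the blocks of $L$. Moreover:
\begin{enumerate}
\item If $A'$ is $L'$-graded, $\varphi:L\to L'$ is a homomorphism, and $f:A\to A'$ is a ring map with $f(A_x)\subset A'_{\varphi(x)}$, then $f_*K_*^\rho A\subset K_*^{\varphi(\rho)}A'$.
\item For a group ring $A[L]$, graded with $A$ in degree zero, $K^\rho_*A[L]=V^\rho(A,L)$.
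\item Suppose $\ell:L\to\Z$ is nonnegative on the degrees occurring in $A$. Let $A^\ell$ be the subring with degrees in $\ker\ell$. Then $K^\rho_*A=0$ if $\ell$ is negative on $\rho$, and $K^\rho_*A=K_*^\rho A^\ell$ if $\ell$ vanishes on $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_1=A[L]$, with monomials written $s^x$. Consider the two maps $A[L]\to A_1[L]$ given by
$$
\delta'(at^x)=\delta(a)t^x,\qquad \Delta(at^x)=as^xt^x .
$$
They satisfy $\delta'\delta=\Delta\delta$. Both carry $V^\rho(A,L)$ into $V^\rho(A_1,L)$. For $\delta'$ this is naturality. For $\Delta$ it holds because $\Delta_*\{t^x\}=\{s^x\}+\{t^x\}$, multiplication by $\{s^x\}$ preserves $V^\rho(A_1,L)$, and $y(s^vt)\in NK_*A_1$ for $y\in NK_*A$.

Given $z\in K_*A$, use \eqref{internal} to write $\delta_*z=\sum z_\rho$. Applying \eqref{internal} to $A_1$ gives $\delta'_*z_\rho=\Delta_*z_\rho$. Setting $t=1$, we get $\delta_*\epsilon_*z_\rho=z_\rho$. Hence $z=\sum\epsilon_*z_\rho$ with $\epsilon_*z_\rho\in K^\rho_*A$. The sum is direct because $\delta_*$ is injective.

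Part (1) follows from the functoriality of $V^\rho$. In (2) the structure map is $\Delta$, so $V^\rho(A,L)\subset K_*^\rho A[L]$. Equality follows since both families are direct sum decompositions.

For (3), regrade $A$ by $\ell$. Then $\delta$ takes values in $A[t]$, and its value at $t=0$ is the retraction onto $A^\ell$. So $K_*A^\ell$ lies in the zero block, and the kernel of $K_*A\to K_*A^\ell$ lies in the positive block. These two subgroups span $K_*A$, so they equal those blocks and the negative block is zero. Now apply (1) to $\ell$ and to the inclusion $A^\ell\subset A$.
\end{proof}

By (1), the decomposition is unchanged when $L$ is enlarged, and dilations preserve each block. For an affine monoid $M$, we call a ray or an element \emph{interior} if it lies in the relative interior of $\R_{\ge0}M$.

\begin{lemma}\label{faces}
Let $M\subset L$ be an affine monoid generating the group $G$, and let $\rho$ be a ray.
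\begin{enumerate}
\item $K^0_*R[M]=K^0_*R[U]$.
\item $K_*^\rho R[M]=K^\rho_*R[M_\rho]$ if $\rho\in\cR(M)$, and $K^\rho_*R[M]=0$ otherwise.
\item If $M\cong\N^a\times\Z^b$ and $\rho$ is interior, then $K^\rho_*R[M]\to K^\rho_*R[G]$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply Theorem \ref{graded}(3) to a functional that cuts out the relevant face or separates $\rho$ from the cone. For (3), invert the $a$ polynomial variables one at a time. Each step has the form $A[t]\to A[t,t^{-1}]$. For the grading by powers of $t$, this is an isomorphism on the positive block, which is $NK_*A$ on both sides. By Theorem \ref{graded}(1), it is an isomorphism on every ray on which the $t$-coordinate is positive.
\end{proof}

\section{Cyclic bar constructions}\label{bar}

Let $\T=\R/\Z$. For a commutative monoid $N$, let $B(N)$ be the realization of the cyclic set $[i]\mapsto N^{i+1}$. It is a $\T$-CW-complex whose simplicial chain complex is the Hochschild complex of $\Z[N]$. Its points can be viewed as finitely supported functions $\xi:\T\to N$, with $\T$ acting by rotation. The subspace $B(N;m)$ consists of the functions whose values sum to $m$. It is connected if $m\in N$ and empty otherwise.

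The Frobenius maps are given by $(\psi_d\xi)(z)=\xi(dz)$. They satisfy
\begin{equation}\label{frob}
\psi_1=1,\qquad\psi_d\psi_e=\psi_{de},\qquad z\cdot\psi_d\xi=\psi_d\bigl((dz)\cdot\xi\bigr),
\end{equation}
and $\psi_d$ is a homeomorphism of $B(N)$ onto the fixed set $B(N)^{C_d}$ \cite{BHM}. It multiplies weights by $d$.

For a lattice $G$ and $m\in G$, consider the map to a torus
\begin{equation}\label{torus}
B(G;m)\to G\otimes\T,\qquad \xi\mapsto\textstyle\sum_z\xi(z)\otimes z .
\end{equation}
It is a homotopy equivalence, and it is equivariant if $z\in\T$ acts on the torus by adding $m\otimes z$. It is also an equivalence on $C_d$-fixed sets. Indeed, both fixed sets are empty if $m\notin dG$, and otherwise $\psi_d$ reduces the claim to the case of weight $m/d$.

We need two estimates. The first bounds connectivity from below.

\begin{lemma}\label{conn}
Let $M\subset L$ be an affine monoid, $g\in M$, and $N=M+\Z g$. There is a constant $C\ge1$ such that, whenever $a\in\N$ and $m-ag\in M$,
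$$
H_i\bigl(B(N;m),B(M;m);\Z\bigr)=0\qquad\text{for } Ci\le a .
$$
\end{lemma}

\begin{proof}
The map $B(N;m)\to B(N/U;\bar m)$ is a principal bundle with connected group $B(U;0)$, and $B(M;m)$ is the preimage of $B(M/U;\bar m)$. By the Serre spectral sequence we may divide by $U$. We therefore assume that $M$ lies in a finitely generated abelian group, possibly with torsion, which has a homomorphism $\ell$ to $\Z$ that is positive on $M-\{0\}$. Put $A=\Z[M]$.

Hochschild homology commutes with localization \cite[1.1.17]{L}. So the groups in question form the weight $m$ part of $HH_*(A;\Z[N]/\Z[M])$. The Hochschild complex in this weight has a basis of tuples $(x_0,x_1,\dots,x_i)$ with sum $m$, where $x_0\in N-M$ and $x_1,\dots,x_i\in M$. Filter it by $\ell(h)$, where $h=x_1+\dots+x_i$. The homology of the associated graded complex in degree $i$ is
$$
\bigoplus_{h\in M,\ m-h\in N-M}\Tor_i^A(\Z,\Z)_h .
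$$
It thus suffices to find $b,b'\ge1$ with the following two properties, and to take $C=bb'$.
\begin{itemize}
\item[(i)] $\Tor^A_i(\Z,\Z)_h=0$ if $\ell(h)>bi$.
\item[(ii)] If $m-ag\in M$, $h\in M$, $m-h\in N$, and $a\ge b'\ell(h)$, then $m-h\in M$.
\end{itemize}

Property (i) is a form of Backelin's theorem on the finiteness of the rate \cite{Ba}. We include a proof, since the bound must be independent of the characteristic. Grade $A$ by $\ell$ and write it as a quotient of $S=\Z[y_1,\dots,y_r]$, with the $y_j$ of positive degree. Resolve $A$ and $\Z$ by finitely generated graded free $S$-modules. Let $b$ bound the degrees of the generators in homological degrees at most $r$. For any field $k$, the groups $\Tor_*^{S_k}(A_k,k)$ and $\Tor^{S_k}_*(k,k)$ then vanish in internal degrees above $b$. Consider the change of rings spectral sequence
$$
E^2_{i,j}=\Tor_i^{A_k}(k,k)\otimes_k\Tor_j^{S_k}(A_k,k)\Longrightarrow\Tor_{i+j}^{S_k}(k,k).
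$$
A nonzero homogeneous class in $E^2_{i,0}$ either survives or supports a differential into a column $i'<i$. By induction on $i$, its internal degree is at most $bi$. Each group $\Tor_i^A(\Z,\Z)_h$ is finitely generated, so (i) follows by universal coefficients.

For (ii), consider the monoid
$$
W=\{(y,j,h)\in M\times\N\times M: y+jg-h\in M\}.
$$
Writing $y$, $h$, and $y+jg-h$ in terms of $r$ generators of $M$ exhibits $W$ as a quotient of the intersection of $\N^{3r+1}$ with a subgroup of $\Z^{3r+1}$. So $W$ is finitely generated, by Gordan's lemma. Let $b'$ bound the middle coordinates of its generators.

Put $y=m-ag$. Since $m-h\in N$, we have $(y,j,h)\in W$ for some $j$. Write this element as a sum of generators. At most $\ell(h)$ of the summands have nonzero last coordinate. Each of the others has the form $(y',j',0)$ and can be replaced by $(y',0,0)\in W$. We obtain $(y,j'',h)\in W$ with $j''\le b'\ell(h)\le a$. Therefore
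$$
m-h=(y+j''g-h)+(a-j'')g\in M . \qedhere
$$
\end{proof}

The second estimate bounds dimension from above. For a $\T$-CW-pair $(X,X')$, let $X^{s}$ be the set of points with nontrivial isotropy. For an abelian group $\pi$, put
$$
h^i(X,X';\pi)=H^i\bigl(X/\T,(X'\cup X^s)/\T;\pi\bigr).
$$
This is a Bredon cohomology theory, so it is invariant under $\T$-homotopy equivalence and has the usual exact sequences. It vanishes above the dimension of $X$.

\begin{lemma}\label{dim}
Let $N\subset L$ be an affine monoid with group of units $U$. Let $\ell:L\to\Z$ vanish on $U$ and be positive on $N-U$. If $m\neq0$, then $h^i(B(N;m);\pi)=0$ for all $\pi$ and all $i>\ell(m)+n$.
\end{lemma}

\begin{proof}
If $m\notin N$, the space is empty. If $m\in U$, it equals $B(U;m)$ and has finite isotropy groups, so by \eqref{torus} it is $\T$-homotopy equivalent to a torus of dimension at most $n$.

Otherwise, let $X_j\subset B(N;m)$ consist of the functions taking nonunit values at no more than $j$ points. Then $X_0=\emptyset$ and $X_{\ell(m)}=B(N;m)$. Consider a cyclic word of length $j$ in the nonzero elements of $N/U$ with sum $\bar m$, and let $C_e$ be its symmetry group. Lift it to a word $(x_1,\dots,x_j)$ in $N$ with the same symmetry, and put $m'=m-\sum x_i\in U$. Let $Z=\T\times_{C_e}\Delta^{j-1}$ be the space of weakly cyclically ordered tuples $(z_1,\dots,z_j)$ in $\T$, modulo this symmetry. Adding the value $x_i$ at the point $z_i$, for each $i$, defines an equivariant map
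$$
(Z,\partial Z)\times B(U;m')\to(X_j,X_{j-1}).
$$
These maps, one for each cyclic word, exhibit $X_j$ as a pushout over $X_{j-1}$. Indeed, a simplex with exactly $j$ nonunit entries is uniquely determined by its word, the positions of the letters, and a tuple of units with sum $m'$.

Since $Z$ has finite isotropy groups, \eqref{torus} gives a $\T$-homotopy equivalence from $(Z,\partial Z)\times B(U;m')$ to $(Z,\partial Z)\times(U\otimes\T)$. The latter is a compact $\T$-manifold with boundary, of dimension at most $j+n$. The lemma follows by induction on $j$.
\end{proof}

We record one more fact. Let $M$ be affine with group $G$, and put $\overline M=G\cap\R_{\ge0}M$. Since $\overline M$ is a finitely generated $M$-set, there is $w\in M$ with $w+\overline M\subset M$. If $x\in G$ is interior and $y\in G$, then $kx-y-w\in\overline M$ for large $k$. Hence
\begin{equation}\label{conductor}
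kx-y+\overline M\subset M\qquad\text{for all large }k .
\end{equation}
In particular $M+\Z g=G$ for every interior $g\in M$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We use the integral topological cyclic homology of \cite{NS}, and write $\Kinf$ for the fiber of the trace $K\to\TC$. A \emph{Frobenius space} is a pointed $\T$-CW-complex with pointed self-maps $\psi_d$ satisfying \eqref{frob}. Its suspension spectrum is cyclotomic, by way of the maps $\psi_p:X\to X^{C_p}$. There is a natural equivalence of cyclotomic spectra
$$
\THH(A[N])\simeq\THH(A)\wedge B(N)_+ ;
$$
see \cite[Lemma IV.3.1]{NS}, or \cite{HM,S}. Suppose $N\subset L$ and $S\subset L$ is a union of blocks. Then the Frobenius maps preserve both $B(N;S)=\coprod_{m\in S}B(N;m)$ and its complement. So
$$
\TC_S(A,N)=\TC\bigl(\THH(A)\wedge B(N;S)_+\bigr)
$$
is a natural wedge summand of $\TC(A[N])$.

\subsection*{Ray projectors}
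We first lift the decomposition of Section \ref{rays} to spectra, compatibly with the trace. Let $E$ be $K$ or $\TC$, and let $NE(A)$ be the fiber of $E(A[t])\to E(A)$. The assembly map and the substitutions $t\mapsto t^{\pm1}$ define
$$
\bigl(S^1_+\wedge E(A)\bigr)\vee NE(A)\vee NE(A)\to E(A[t,t^{-1}]).
$$
This map is natural in $A$ and commutes with the trace. For $K$ it is an equivalence by the fundamental theorem. For $\TC$ the three terms map by equivalences to the summands $\TC_S(A,\Z)$ for the three blocks $S$ of $\Z$. This is because $B(\N;k)\to B(\Z;k)$ is an equivalence for $k>0$, and assembly is induced by the inclusion of the constant loops $B\Z\simeq B(\Z;0)$. Let $p^0$ and $p^+$ be the resulting natural projections of $E(A[t,t^{-1}])$ onto the first and second terms.

Fix $L=\Z^n$ and a ray $\rho$, and choose a basis of $L$ beginning with the primitive vector of $\rho$. Let $p_\rho=p_1^+p_2^0\cdots p^0_n$, a self-map of $E(A[L])$, where the subscript indicates the variable. The only block with first coordinate positive and all other coordinates zero is $\rho$. Thus $p_\rho$ induces on $K_*A[L]$ the projection onto $V^\rho(A,L)$, by Theorem \ref{graded}(1) and (2). On $\TC_*A[L]$ it induces the projection onto $\pi_*\TC_\rho(A,L)$.

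For an $L$-graded ring $A$, put $e_\rho=\epsilon\, p_\rho\,\delta:E(A)\to E(A)$. This is a natural endomorphism of the fiber sequence $\Kinf\to K\to\TC$ of functors on $L$-graded rings. Taking mapping telescopes gives a fiber sequence of functors
$$
\Kinf^\rho\to K^\rho\to\TC^\rho .
$$
On $K_*A$ the map $e_\rho$ is the projection onto $K^\rho_*A$, so $\pi_*K^\rho(A)=K_*^\rho A$. For $A=R[N]$ with $N\subset L$, the map $\delta$ is induced by the diagonal $N\to N\times L$, which respects weights. So on $\TC_*R[N]$ the map $e_\rho$ is the projection onto $\pi_*\TC_\rho(R,N)$. Therefore the composite
\begin{equation}\label{weights}
\TC_\rho(R,N)\to\TC(R[N])\to\TC^\rho(R[N])
\end{equation}
is an equivalence. It is natural in $R$ and for inclusions of submonoids of $L$.

\subsection*{Descent}
A localizing invariant $E$ is \emph{truncating} if $E(A)\simeq E(\pi_0A)$ for every connective ring spectrum $A$. Land and Tamme \cite[Theorems B and E]{LT} proved that a truncating invariant is insensitive to nilpotent ideals, and sends Milnor squares and abstract blow-up squares of quasi-compact quasi-separated schemes to cartesian squares. Like every localizing invariant, it also satisfies Zariski descent. The invariant $\Kinf$ is truncating by \cite{DGM}; see \cite{LT}. Hence so is
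$$
\mathcal C\mapsto\Kinf(\Perf(R)\otimes\mathcal C),
$$
where the tensor product is over the sphere spectrum. Its value on a ring $S$ is $\Kinf(R\otimes_\Z S)$, since $\pi_0(HR\wedge HS)=R\otimes_\Z S$.

\begin{lemma}\label{descent}
Let $M\subset L$ be an affine monoid with group $G$, and let $\rho$ be an interior ray. Then $\Kinf^\rho(R[M])\to\Kinf^\rho(R[G])$ is an equivalence. Consequently there is a cofiber sequence
$$
K^\rho(R[M])\to K^\rho(R[G])\to\TC(\THH(R)\wedge Q_\rho).
$$
It is natural in $R$, and for inclusions of affine monoids for which $\rho$ is interior.
\end{lemma}

\begin{proof}
For an $L$-graded ring $S$, write $F(S)=\Kinf^\rho(R\otimes S)$. Telescopes commute with finite homotopy limits. So any cartesian square built from finitely many graded rings and graded maps, which the Land--Tamme theorems provide for $\Kinf(R\otimes-)$, is also cartesian for $F$.

Let $N\subset L$ be affine. By Lemma \ref{faces} and \eqref{weights}, the following statements hold for $K^\rho$ and $\TC^\rho$, and hence for $F$.
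\begin{itemize}
\item[(a)] $F(\Z[N])\simeq*$ if $\rho\notin\cR(N)$.
\item[(b)] $F(\Z[N])\simeq F(\Z[G])$ if $N\cong\N^a\times\Z^b$ generates $G$ and $\rho$ is interior for $N$.
\end{itemize}
For $\TC^\rho$ in (b), note that when $m\in\rho\cap G$ the map $B(N;m)\to B(G;m)$ is a product of equivalences.

Choose $m\in M\cap\rho$. We claim that $F(\Z[N]/(t^m))\simeq*$ for every affine $N$ with $M\subset N\subset G$. Note that $\rho$ is interior for $N$. Let $\Phi$ be a set of proper faces of $\R_{\ge0}N$ that is closed under passing to faces. Let $S_\Phi$ be the quotient of $\Z[N]$ by the monomials lying on no member of $\Phi$. If $\sigma\in\Phi$ is maximal and $\partial\sigma$ is the set of its proper faces, there is a Milnor square
$$
\begin{CD}
S_\Phi@>>>\Z[N\cap\sigma]\\
@VVV@VVV\\
S_{\Phi-\{\sigma\}}@>>>S_{\partial\sigma}.
\end{CD}
$$
Since $S_\emptyset=0$, statement (a) and induction on $|\Phi|$ give $F(S_\Phi)\simeq*$. When $\Phi$ is the set of all proper faces, \eqref{conductor} shows that the surjection $\Z[N]/(t^m)\to S_\Phi$ has nilpotent kernel. This proves the claim.

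Now subdivide the dual cone of $M$ in $\Hom(G,\R)$ into a smooth fan $\Sigma$ \cite[\S2.6]{F}. For $\tau\in\Sigma$, put $M^\tau=G\cap\tau^\vee$. This monoid contains $M$ and has the form $\N^a\times\Z^b$. The schemes $\Spec\Z[M^\tau]$ form an open cover, closed under intersections, of a toric scheme $\widetilde X$. The map $\widetilde X\to\Spec\Z[M]$ is proper, because the normalization of $\Z[M]$ is finite. It is an isomorphism over the open set $\Spec\Z[G]$ where $t^m$ is invertible. Descent for this abstract blow-up, together with Zariski descent, gives a cartesian square
$$
\begin{CD}
F(\Z[M])@>>>\holim_{\tau}F(\Z[M^\tau])\\
@VVV@VVV\\
F(\Z[M]/(t^m))@>>>\holim_\tau F(\Z[M^\tau]/(t^m)).
\end{CD}
$$
The bottom row is contractible by the claim. By (b), the diagram at the upper right is equivalent to the constant diagram $F(\Z[G])$. Its indexing poset is contractible, since it contains the zero cone. Hence $F(\Z[M])\simeq F(\Z[G])$.

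It follows that the trace identifies the cofiber of $K^\rho(R[M])\to K^\rho(R[G])$ with the corresponding cofiber for $\TC^\rho$. By \eqref{weights}, the latter is $\TC(\THH(R)\wedge Q_\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{graded} and Lemma \ref{faces},
$$
K_qR[M]=K^0_qR[U]\oplus\bigoplus_{\rho\in\cR(M)}K^\rho_qR[M_\rho].
$$
By \eqref{internal} and Theorem \ref{graded}(2),
$$
P_q(R,M)=K^0_qR[U]\oplus\bigoplus_{\rho\in\cR(M)}K^\rho_qR[G_\rho].
$$
Let $\lambda$ be the identity on the first summand, and on the others let it be induced by $M_\rho\subset G_\rho$. The ray $\rho$ is interior for $M_\rho$, so Lemma \ref{descent} gives an exact sequence for each $\rho$. Take their direct sum.
\end{proof}

The correction term can be analyzed by a method that is standard for graded rings; compare \cite{HM,S}.

\begin{lemma}\label{tower}
Let $\rho\in\cR(M)$, and let $v$ be the generator of the ray $\rho\cap G_\rho$. Then $\TC(\THH(R)\wedge Q_\rho)$ is the homotopy limit of a tower with layers
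$$
\Sigma\bigl(\THH(R)\wedge Q(kv)\bigr)_{h\T},\qquad k=1,2,\dots ,
$$
and the connectivity of the layers tends to infinity. In particular, if $\widetilde H_i(Q(kv))=0$ for all $k$ and all $i<j$, then $\pi_q\TC(\THH(R)\wedge Q_\rho)=0$ for $q\le j$.
\end{lemma}

\begin{proof}
Put $T_k=\THH(R)\wedge Q(kv)$. Apply Lemma \ref{conn} to an interior element of $M_\rho$ and use \eqref{conductor}. This shows that the connectivity of $T_k$ tends to infinity.

The summands $Q(k'v)$ with $k'>k$ form a Frobenius subspace $Q_{>k}$ of $Q_\rho$. For a bounded below cyclotomic spectrum $T$, there is a fiber sequence \cite[Corollary 1.5 and Lemma II.4.2]{NS}
$$
\TC(T)\to T^{h\T}\xrightarrow{\varphi-\mathrm{can}}\prod_p(T^{tC_p})^{h\T}\simeq(T^{t\T})^\wedge ,
$$
where the last term is the profinite completion. Since the connectivity grows, the second and third terms commute with the limit of the tower $\THH(R)\wedge Q_\rho/Q_{>k}$. Hence so does $\TC$. The $k$-th layer is $\TC(T_k)$, where $T_k$ has zero Frobenius.

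A homomorphism $G_\rho\to\Z$ with value $1$ on $v$ gives, by \eqref{torus}, an equivariant map $B(G_\rho;kv)\to\T/C_k$. So $T_k$ is induced from a bounded below $C_k$-spectrum $T'$, and $T_k^{t\T}\simeq\Sigma(T')^{tC_k}$. This is already profinitely complete, since it is the limit of the spectra $\Sigma(\tau_{\le i}T')^{tC_k}$ \cite[Lemma I.2.6]{NS}, each of which is killed by a power of $k$. Thus $\TC(T_k)$ is the fiber of $T_k^{h\T}\to T_k^{t\T}$, which is $\Sigma(T_k)_{h\T}$.
\end{proof}

\section{Proof of Theorem \ref{uniform}}\label{proofuniform}

The theorem rests on the following statement, in which no ring appears.

\begin{lemma}\label{null}
Let $M$ be an affine monoid. There is an integer $c_0$ such that, for every interior ray $\rho$ and every $c\ge c_0$, the map
$$
\theta_c:\Sigma^2Q_\rho\to\Sigma^2Q_\rho
$$
is null-homotopic through maps of Frobenius spaces.
\end{lemma}

Comparing the dimension of $Q(m)$ with the connectivity of $Q(cm)$ is not enough. The first may be comparable to the length of $m$, while the second may only be comparable to the distance from $cm$ to the boundary of the cone. We therefore pass from $M$ to its group by inverting generators in decreasing order of their multiplicity in $m$. At each step the two estimates of Section \ref{bar} are governed by the same multiplicity.

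\begin{proof}
We may take $L$ to be the group generated by $M$. Fix a finite generating set of $M$, and let $v$ be the primitive vector of $\rho$. By Carath\'eodory's theorem,
$$
v=a_1g_1+\dots+a_rg_r,\qquad a_1\ge\dots\ge a_r>0,
$$
for some linearly independent generators $g_1,\dots,g_r$. By Cramer's rule there is an integer $D\ge1$, depending only on the generating set, with $Da_i\in\Z$. Thus $a_i\ge1/D$. Put
$$
M_j=M+\Z(g_1+\dots+g_j),\qquad 0\le j\le r .
$$
The element $g=g_1+\dots+g_r$ lies on no proper face, since $v$ does not. So $M=M_0\subset M_1\subset\dots\subset M_r=L$. By \eqref{conductor}, there is an integer $e\ge1$ with $eg+\overline M\subset M$.

Only finitely many sequences $(g_1,\dots,g_r)$ occur as $\rho$ varies. So $e$, and the constant $C$ below, can be chosen independently of $\rho$.

\emph{Step 1: dimension.}
For each $j$ choose a functional $\ell_j$ for $M_j$ as in Lemma \ref{dim}. For $1\le j\le r$, both $\ell_{j-1}$ and $\ell_j$ vanish on $g_1,\dots,g_{j-1}$. Hence their values on $kv$ are at most $Cka_j$, for a suitable constant $C$. Put $\beta(k,j)=Cka_j+n+1$. Lemma \ref{dim} and the exact sequence of the pair give
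\begin{equation}\label{upper}
h^i\bigl(B(M_j;kv),B(M_{j-1};kv);\pi\bigr)=0\qquad\text{for }i>\beta(k,j).
\end{equation}

\emph{Step 2: connectivity.}
Let $c\ge2De$, and put $a=\lfloor cka_j/2\rfloor$. In the element
$$
ckv-a(g_1+\dots+g_j)\in L,
$$
the coefficient of each $g_i$ is at least $cka_i/2\ge e$. So this element lies in $eg+\overline M\subset M$. In particular $ckv\in M$. Take $C$ large enough for Lemma \ref{conn} to hold for each of the elements $g_1+\dots+g_j$. Choose $c_0\ge2De$ so that
$$
C(Cy+n+1)\le c_0y/2-1\qquad\text{for all real }y\ge1/D .
$$
Taking $y=ka_j$, we see that $C\beta(k,j)\le a$ for $c\ge c_0$. So Lemma \ref{conn} gives
\begin{equation}\label{lower}
H_i\bigl(B(M_j;ckv),B(M;ckv)\bigr)=0\qquad\text{for }i\le\beta(k,j).
\end{equation}

\emph{Step 3: the homotopy.}
Fix $c\ge c_0$ and put
$$
X_k^j=\Sigma^2B(M_j;kv)_+,\qquad Y^j_k=\Sigma^2B(M_j;ckv)_+ .
$$
Then $\theta_c$ maps $X^j_k$ to $Y^j_k$, commuting with the $\T$-action and with the $\psi_d$. Let $\mathcal P^j_k$ be the space of paths in $Y^j_k$ that end in $Y^0_k$. Evaluation at the starting point is an equivariant fibration $\mathcal P_k^j\to Y_k^j$. We construct $\T$-maps $H_k^j:X^j_k\to\mathcal P^j_k$ lifting $\theta_c$, such that
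\begin{itemize}
\item $H^0_k$ assigns constant paths,
\item $H^j_k$ extends $H^{j-1}_k$, and
\item $H^j_{dk}\psi_d=\psi_dH^j_k$.
\end{itemize}
We use induction on $k$, and for fixed $k$ induction on $j$.

Since $v$ is primitive, the set $(X^j_k)^s$ consists of the base point and the closed subsets $(X^j_k)^{C_d}=\psi_d(X^j_{k/d})$, for the divisors $d>1$ of $k$. The third condition prescribes $H^j_k$ on each of these. The prescriptions are equivariant by \eqref{frob}. They agree on overlaps, because the fixed sets of $C_d$ and $C_{d'}$ meet in the fixed set of $C_{\operatorname{lcm}(d,d')}$. By induction they also agree with $H^{j-1}_k$. So $H_k^j$ is already defined on $X^{j-1}_k\cup(X^j_k)^s$.

The rest of $X^j_k$ consists of free $\T$-cells. The spaces $Y_k^j$ and $Y^0_k$ are simply connected, so by \eqref{lower} and the relative Hurewicz theorem,
$$
\pi_i(Y^j_k,Y_k^0)=0\qquad\text{for }i\le\beta(k,j)+2 .
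$$
In particular, the fiber of $\mathcal P^j_k\to Y_k^j$ is simply connected. The obstructions to extending the lift equivariantly lie in the groups
$$
h^i\bigl(X^j_k,X^{j-1}_k;\pi_i(Y^j_k,Y^0_k)\bigr).
$$
The coefficients are untwisted, since $Y^j_k$ is simply connected and $\T$ is connected. For $i\le\beta(k,j)+2$ the coefficient group is zero. For $i>\beta(k,j)+2$ the cohomology is zero by \eqref{upper}. So the extension exists, and the induction is complete.

The maps $H_k^r$ define a null-homotopy, through maps of Frobenius spaces, of
$$
\theta_c:\Sigma^2Q_\rho=\bigvee_kX^r_k/X^0_k\longrightarrow\bigvee_kY^r_k/Y^0_k\subset\Sigma^2Q_\rho . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $c_0$ be the largest of the constants that Lemma \ref{null} assigns to the finitely many monoids $M_\rho$. Let $c\ge c_0$. On the zero block $\lambda$ is the identity, and we take $\mu_c=\theta_c$.

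Now let $\rho\in\cR(M)$. Lemma \ref{descent}, applied to the inclusion $cM_\rho\subset M_\rho$, gives a map of cofiber sequences whose left square is
$$
\begin{CD}
K^\rho(R[cM_\rho])@>>>K^\rho(R[cG_\rho])\\
@VVV@VVV\\
K^\rho(R[M_\rho])@>>>K^\rho(R[G_\rho]).
\end{CD}
$$
Multiplication by $c$ identifies the pair $(G_\rho,M_\rho)$ with $(cG_\rho,cM_\rho)$. Under this identification, the map of horizontal cofibers is $\TC(\THH(R)\wedge\theta_c)$. It is null by Lemma \ref{null}.

For a square of spectra, the map of horizontal cofibers is the obstruction to a diagonal filler. So there is a map $K^\rho(R[cG_\rho])\to K^\rho(R[M_\rho])$ making both triangles commute up to homotopy. By Theorem \ref{graded}(1), multiplication by $c$ identifies the homotopy groups of the top row with $K^\rho_*R[M_\rho]\to K^\rho_*R[G_\rho]$, and the vertical maps become $\theta_c$. Let $\mu_c$ be the map induced by the diagonal on the $\rho$-summand.
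\end{proof}

\section{Consequences of the main theorems}\label{consequences}

\begin{proof}[Proof of Corollary \ref{nilpotence}]
Since $U=0$, the group $K_qR[M]/K_qR$ is the sum of the ray summands of $K_qR[M]$. If (1) holds, all ray summands of $P_q(R,M)$ vanish, because $d(\rho)\le d$. The equation $\theta_c=\mu_c\lambda$ then gives (2). Since $\theta_c^k=\theta_{c^k}$, (2) implies (3).

Assume (3). Let $G$ be the group generated by $M$, let $\rho$ be an interior ray, and let $x\in K^\rho_qR[G]$. For $c\ge\max(c_0,2)$ we have $\theta_cx=\lambda\mu_cx$, with $\mu_cx\in K^\rho_qR[M]$. So $x$ is killed by a power of $\theta_c$. The $R[cG]$-bimodule $R[G]$ is a direct sum of $c^d$ copies of $R[cG]$. Hence the composite of $\theta_c$ with the transfer is multiplication by $c^d$ on $K_qR[G]$, and $x$ is killed by a power of $c$. Taking two consecutive values of $c$ gives $x=0$. Thus $\bigoplus_i\binom{d-1}iNK_{q-i}R=0$, which is (1).
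\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
(1) If $M\cong\N^a\times\Z^b$, then each $M_\rho$ has the same form, and $\lambda$ is an isomorphism by Lemma \ref{faces}(3).

Conversely, suppose $\lambda$ is an isomorphism for $R=\Q$ and all $q$, so that $D_*(\Q,M)=0$. We have $\THH(\Q)=H\Q$, and the $C_p$-Tate constructions of rational spectra vanish. So the tower of Lemma \ref{tower} splits, and every $(H\Q\wedge Q(m))_{h\T}$ is contractible. Looking at the lowest homology group, we see that every $Q(m)$ is rationally acyclic. Now $B(M;m)=B(M_\rho;m)$ for $m\in\rho$, and $B(M;0)=B(U;0)$. By \eqref{torus}, $HH_i(\Q[M])=0$ for $i>n$. A finitely generated commutative $\Q$-algebra with bounded Hochschild homology is smooth \cite{AV}. Smoothness of $\Q[M]$ forces $M\cong\N^a\times\Z^b$ \cite[Proposition 4.45]{BG}.

(2) Lemma \ref{tower} with $j=0$ gives $D_q(R,M)=0$ for $q\le0$. Suppose $M$ is seminormal and $m\in\rho\cap G_\rho$. By \eqref{conductor}, $km\in M$ for all large $k$, and descending induction on $k$ gives $m\in M$. Hence every $Q(m)$ is connected, and $D_q(R,M)=0$ for $q\le1$. Now apply Theorem \ref{main}.
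\end{proof}

\begin{proof}[Proof of Corollary \ref{segre}]
The ring is $R[M]$, where
$$
M=\{(a_1,a_2,b_1,b_2)\in\N^4:a_1+a_2=b_1+b_2\}.
$$
This monoid has rank $3$. It is generated by the four vectors having one $a_i$ and one $b_j$ equal to $1$ and the other entries zero. Its proper faces are free, so they contribute nothing to $D_*(R,M)$.

Let $G$ be the group generated by $M$, and let $m\in G$ be interior. All coordinates of $m$ are positive, so $m-x\in M$ for each of the four generators $x$. The $1$-simplex $(m-x,x)$ is a loop in $B(M;m)$ representing $x\in G=H_1(B(G;m))$. Hence $\widetilde H_0(Q(m))=\widetilde H_1(Q(m))=0$. By Lemma \ref{tower}, $D_q(R,M)=0$ for $q\le2$. So $K_1R[M]\cong P_1(R,M)$ for every ring $R$. Under the hypothesis, $P_1(R,M)=K_1R$.
\end{proof}

\begin{remark}
The bound $c_0$ must depend on $M$. For $M=\{0,e,e+1,\dots\}$, the Picard group of $\Q[M]$ is $1+t\Q[t]/(t^e)$, and $\theta_c(1+t)=1+t^c$ is nontrivial for $c<e$. The direct sum of these monoids over all $e$ has each of them as a retract, so no bound exists for it.

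For an arbitrary cancellative torsion-free commutative monoid without nontrivial units, passing to the colimit over finitely generated submonoids gives the following. If $NK_*R=0$, then each element of $K_*R[M]/K_*R$ is killed by all sufficiently large dilations. This contains \cite[Theorem 0.1]{C3}, without the flatness hypotheses.
\end{remark}

\begin{remark}
We have not determined the least possible $c_0$, or computed the maps $P_q(R,M)\to D_q(R,M)$ in closed form. Gubeladze \cite{G3} has made a further conjecture on the structure of the groups $K_qR[M]/K_qR$, extending the nilpotence property; we do not claim to prove it. Theorem \ref{uniform} has an analogue in local algebra, where Avramov, Hochster, Iyengar and Yao \cite{AHIY} show that sufficiently contracting endomorphisms behave trivially on Koszul complexes.
\end{remark}

\end{document}
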